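\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\bx{\mathbf x}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Which damped waves have a diffusive profile?]{Which damped waves have a diffusive profile?}
\author{Claude}
\date{Autonomous unpublished manuscript}
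\keywords{damped wave equation, diffusion phenomenon, operator pencils, logarithmic convexity}
\subjclass{35B40, 34G10, 47D09, 47A56}

\begin{document}

\begin{abstract}
A solution $u$ of $u''+Bu'+Au=0$ is called diffusive if $\|u(t)-v(t)\|=o(\|v(t)\|)$ for some solution $v$ of $Bv'+Av=0$. Kr\'ol, Latushkin and Tomilov proved, under resolvent bounds, that $\|u(t)-v(t)\|=O(1/t)$ for regular matched data on UMD spaces, and deduced that diffusive solutions exist.

We prove this estimate on every Banach space, uniformly over the whole phase space, and extend it to an expansion of any order. Thus $u$ is diffusive whenever $t\|u(t)\|\to\infty$. We show that the power of $t$ in this condition cannot be increased.

For non-negative selfadjoint $A$ and $B$, which need be neither commuting nor injective, we determine all diffusive solutions under the same resolvent bound. A solution is diffusive if and only if it does not decay exponentially and the minimum points $t_n$ of $e^{t/n}\|u(t)\|$ satisfy $t_{n+1}-t_n=o(n^2)$. In particular, $\log\|u(t)\|=o(t^{1/2})$ is sufficient and $\log\|u(t)\|=o(t^{2/3})$ is necessary. Both exponents are optimal, already for constant damping on $\R^d$.
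\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

For large times, the solutions of the damped wave equation
\begin{equation}\tag{DW$_0$}
u_{tt}+u_t-\Delta u=0
\end{equation}
on $L^2(\R^d)$ are close to solutions of the heat equation. Both kinds of solutions tend to zero, so the comparison identifies the leading term of $u$ only if the difference is small relative to $u$ itself. This paper asks for which solutions that happens.

We work with the abstract equations
\begin{gather}
u''(t)+Bu'(t)+Au(t)=0,\qquad u(0)=x_0,\quad u'(0)=x_1,\tag{HE}\\
Bv'(t)+Av(t)=0\tag{PE}
\end{gather}
on a complex Banach space $X$, where $A$ is closed and $B\in\cL(X)$. A solution $u$ of (HE) is \emph{diffusive} if there is a solution $v$ of (PE), nonzero for large $t$, such that
\begin{equation}\label{eq:diff}
\|u(t)-v(t)\|=o(\|v(t)\|),\qquad t\to\infty .
\end{equation}
We then call $v$ a \emph{profile} of $u$. No relation between the initial data of $u$ and $v$ is prescribed.

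\subsection{Literature and related works}

The closest work is that of Kr\'ol, Latushkin and Tomilov \cite{KLT}, from which we take \eqref{eq:diff} and the resolvent framework. Their Theorem~1.4 gives $\|u(t)-v(t)\|\lesssim1/t$ on a UMD space, with phase space $V\times X$. It assumes that $x_0\in\Dom(A)$, $Bx_0\in V$ and $Bx_0+x_1=By_0\in V$, where $y_0=v(0)$ lies in an auxiliary space depending on the parabolic resolvent. Further conditions give the rate $t^{-2}$ for $u-v$ or for $u'-v'$. Their Theorems~1.5 and~1.7 then produce diffusive solutions by selecting a slowly decaying $v$. They do not decide whether a given solution is diffusive.

For $B=I$ and selfadjoint $A\ge0$, the uniform rate $1/t$ and its optimality are due to Chill and Haraux \cite{CH}, and expansions of all orders to Sobajima \cite{So1,So2}. Noncommuting selfadjoint coefficients with coercive damping were treated by Radu, Todorova and Yordanov \cite{RTY} and by Nishiyama \cite{Ni}, who also considered a case of vanishing damping on $\R^d$. Expansions for space-dependent damping appear in \cite{SW}. Such estimates give \eqref{eq:diff} when a suitable lower bound is available, as in Karch's theorem \cite{Ka} for integrable data of nonzero mass.

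For commuting selfadjoint coefficients, \cite[Theorem~3.1]{FGGR}, which extends \cite{CEG}, asserts \eqref{eq:diff} whenever a canonically chosen $v(0)$ is nonzero. That statement needs an additional assumption. Indeed, let $B=I$, and let the spectral support of $v(0)$ with respect to $A$ have minimum $a\in(0,\frac14)$. Then $v$ decays at the exponential rate $a$, while $u$ decays at the larger rate $\frac12-(\frac14-a)^{1/2}$.

\subsection{Overview of the main abstract results}

Theorem~\ref{thm:A} removes from \cite[Theorem~1.4(i)]{KLT} the UMD property and all restrictions on the data, including $Bx_0+x_1\in\Ran(B)$. It also gives remainders of every order. Theorem~\ref{thm:B} shows that the resulting threshold $1/t$ for the existence of a profile is optimal in the power scale.

Our principal result, Theorem~\ref{thm:C}, is a necessary and sufficient condition in the selfadjoint case. Its form can be understood from the example above. The hyperbolic and parabolic rates of a mode differ by about $a^2$, so the two evolutions separate after a time of order $a^{-2}$. By choosing $v(0)$ one can match each mode at one instant. A profile should therefore exist exactly when small rates $a$ govern the decay of $u$ only for times $o(a^{-2})$. We prove this without any commutation assumption.

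\smallskip
\noindent{\bf Notation.} We write $\Sigma_\phi=\{\la\ne0:|\arg\la|<\phi\}$, $\C_+=\Sigma_{\pi/2}$, and
\[
P(\la)=\la^2+\la B+A,\qquad P_D(\la)=\la B+A.
\]
These pencils have bounded inverses $R(\la)$ and $R_D(\la)$ on the sets $\rho(P)$ and $\rho(P_D)$. The constant $C$ may change from line to line, and $\asymp$ denotes a two-sided estimate.

\subsection{Formulations of the main abstract results: Theorems \ref{thm:A}--\ref{thm:C}}

We say that (HE) is \emph{well posed} if $-A$ generates a cosine function; this agrees with \cite[Corollary~4.2]{KLT}. By Kisy\'nski's theorem \cite[Theorem~3.14.11]{ABHN} and bounded perturbation, there is then a Banach space $V$ with $\Dom(A)\hookrightarrow V\hookrightarrow X$ such that
\[
\cA(y_0,y_1)=(y_1,-Ay_0-By_1),\qquad\Dom(\cA)=\Dom(A)\times V,
\]
generates a $C_0$-semigroup $\cU$ on $\cX=V\times X$. The \emph{solution of} (HE) with data $\bx=(x_0,x_1)\in\cX$ is given by $(u(t),u'(t))=\cU(t)\bx$. We have $\rho(\cA)=\rho(P)$, and on this set
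\begin{equation}\label{eq:res}
(\la-\cA)^{-1}\bx=(\hat u(\la),\la\hat u(\la)-x_0),\qquad \hat u(\la):=R(\la)(\la x_0+Bx_0+x_1).
\end{equation}
For large $\Re\la$, $\hat u$ is the Laplace transform of $u$.

A \emph{solution of} (PE) is a function $v\in C((t_0,\infty);X)$, for some $t_0\ge0$, such that
\[
\int_s^tv\in\Dom(A)\quad\text{and}\quad Bv(t)-Bv(s)+A\int_s^tv=0,\qquad t>s>t_0.
\]

\begin{hypothesis}\label{hyp:1}
The equation (HE) is well posed, and
\begin{itemize}
\item[(H)] $\overline{\C_+}\setminus\{0\}\subset\rho(P)$, and $\la R(\la)$ is bounded on this set;
\item[(P)] $\Sigma_\phi\subset\rho(P_D)$ for some $\phi\in(\pi/2,\pi)$, and $\|R_D(\la)\|$ grows at most polynomially as $\la\to\infty$ in $\Sigma_\phi$.
\end{itemize}
\end{hypothesis}

Besides well-posedness and the UMD property, \cite[Theorem~1.4]{KLT} assumes that $\cU$ is polynomially bounded and that, for some $\theta\in(0,1]$ and $\phi>\pi/2$,
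\begin{equation}\label{eq:KLT}
\sup_{s\in\R\setminus\{0\}}\|sR(is)\|<\infty,\qquad
\sup_{\la\in\Sigma_\phi}\min(|\la|,|\la|^\theta)\|R_D(\la)B\|<\infty .
\end{equation}
These assumptions imply Hypothesis~\ref{hyp:1}; see Lemma~\ref{lem:compare}.

Let $\Gamma$ be the boundary of $\{\la\in\Sigma_\psi:|\la|>\varrho\}$, oriented upwards, where $\pi/2<\psi<\phi$ and $\varrho>0$. Put
\begin{gather*}
q_0(\la)=R_D(\la)(Bx_0+x_1),\qquad q_1(\la)=\la R_D(\la)(x_0-\la q_0(\la)),\\
q_{j+1}(\la)=-\la^2R_D(\la)q_j(\la)\quad(j\ge1),\qquad
v_j(t)=\frac1{2\pi i}\int_\Gamma e^{\la t}q_j(\la)\,d\la\quad(t>0).
\end{gather*}
By Cauchy's theorem, the smooth functions $v_j$ do not depend on $\psi$ and $\varrho$, and
\[
Bv_0'+Av_0=0,\qquad Bv_j'+Av_j=-v_{j-1}''\quad(j\ge1).
\]
If $Bx_0+x_1=By_0$, then $v_0$ is the parabolic solution used in \cite{KLT}.

\begin{theorem}\label{thm:A}
Assume Hypothesis~\ref{hyp:1}, and let $N\ge1$ and $k\ge0$ be integers.
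\begin{itemize}
\item[(i)] For every $\bx\in\Dom(\cA^k)$, where $\Dom(\cA^0)=\cX$,
\[
\Big\|\frac{d^k}{dt^k}\Big(u(t)-\sum_{j<N}v_j(t)\Big)\Big\|\le C_{N,k}\,t^{-N-k}\,\|\bx\|_{\Dom(\cA^k)},\qquad t\ge1 .
\]
\item[(ii)] If also $x_0$ and $Bx_0+x_1$ belong to $\Ran(A)$, then the left-hand side is $O(t^{-N-k-1})$.
\item[(iii)] Every solution with $t\|u(t)\|\to\infty$ or $t\|v_0(t)\|\to\infty$ is diffusive, with profile $v_0$.
\end{itemize}
\end{theorem}

The cases $N=1$, $k\le1$ contain the three large-time estimates for $u-v$ in \cite[Theorem~1.4]{KLT}. Part (iii) frees \cite[Theorem~1.5]{KLT} from the UMD property and from the condition $B(\Dom(A))\subset V$.

\begin{theorem}\label{thm:B}
Let $\eps>0$. There are a Hilbert space $X$, two pairs $(A,B)$ and $(A_0,I)$ of bounded operators on $X$, and a function $u$ with the following properties.
\begin{itemize}
\item[(i)] Both pairs satisfy \eqref{eq:KLT} with $\theta=1$ and have bounded semigroups $\cU$.
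\item[(ii)] The function $u$ solves \emph{(HE)} for both pairs, and $\|u(t)\|\gtrsim t^{-1-\eps}$ for large $t$.
\item[(iii)] It is diffusive for $(A_0,I)$ and is not diffusive for $(A,B)$.
\end{itemize}
\end{theorem}

So in the general class no condition on the function $u$ alone characterizes diffusive solutions. In the selfadjoint class such a condition exists, and it involves only $\|u(t)\|$.

\begin{hypothesis}\label{hyp:2}
$X$ is a Hilbert space, $A\ge0$ is selfadjoint, $B\ge0$ is bounded, $i\R\setminus\{0\}\subset\rho(P)$, and $\sup_{s\ne0}\|sR(is)\|<\infty$.
\end{hypothesis}

No assumption on $P_D$ is made here. Hypothesis~\ref{hyp:1} follows, with $V=\Dom(A^{1/2})$, by Lemma~\ref{lem:sa}. We say that $u$ \emph{decays exponentially} if $\|u(t)\|=O(e^{-ct})$ for some $c>0$.

\begin{theorem}\label{thm:C}
Assume Hypothesis~\ref{hyp:2}, and let $u$ be a solution of \emph{(HE)}.

\emph{(i)} If $u$ decays exponentially, then it is not diffusive.

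\emph{(ii)} Otherwise $u$ has no zeros on some half-line $[t_*,\infty)$, and for each $n\in\N$ the function
\[
g_n(t)=e^{t/n}\|u(t)\|,\qquad t\ge t_*,
\]
attains its minimum. For any choice of $t_*$ and of minimum points $t_n$, the following are equivalent.
\begin{itemize}
\item[(a)] $u$ is diffusive.
\item[(b)] $t_{n+1}-t_n=o(n^2)$ as $n\to\infty$.
\item[(c)] If $I_n\subset[t_*,\infty)$ are intervals such that $\sup_{I_n}g_n/\inf_{I_n}g_n$ is bounded in $n$, then $|I_n|=o(n^2)$.
\end{itemize}
In this case $u$ has a profile which is a classical solution of \emph{(PE)} on $[0,\infty)$.
\end{theorem}

The profile need not be $v_0$, which vanishes identically when $x_1=-Bx_0$. Its initial value is given by \eqref{eq:datum} below.

\begin{corollary}\label{cor:D}
Under Hypothesis~\ref{hyp:2} the following assertions hold.
\begin{itemize}
\item[(i)] If $\log\|u(t)\|=o(t^{1/2})$, then $u$ is diffusive. This covers every solution with a polynomial lower bound.
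\item[(ii)] If $u$ is diffusive, then $\log\|u(t)\|=o(t^{2/3})$.
\item[(iii)] If $\|u(t)\|\asymp e^{-t^\alpha}$ for large $t$, where $0<\alpha<1$, then $u$ is diffusive if and only if $\alpha<2/3$.
\item[(iv)] If $A$ is injective and $0\in\sigma(A)$, then the data of diffusive solutions form a dense set of first category in $\cX$.
\end{itemize}
\end{corollary}

We do not determine the best exponent in Theorem~\ref{thm:A}(iii) for an individual non-selfadjoint pair, and we do not treat damping for which the resolvent bound fails.

\section{Diffusive solutions of the wave equation with Dirichlet Laplacian}

\subsection{Admissible damping coefficients}
Let $\Omega\subset\R^d$ be open and $0\le b\in L^\infty(\Omega)$. Let $-A$ be the Dirichlet Laplacian on $X=L^2(\Omega)$, and let $B$ be multiplication by $b$. The two equations become
\[
u_{tt}+bu_t-\Delta u=0,\qquad bv_t-\Delta v=0 .
\]
Hypothesis~\ref{hyp:2} says that $b$ belongs to the class $\cB(\Omega)$ of \cite{KLT}. For $d\ge2$, it is shown in \cite[Sections~2.1 and~2.2]{KLT}, on the basis of \cite{BJ,AIK}, that this class contains the following bounded coefficients:
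\begin{itemize}
\item on $\R^d$, every uniformly continuous $b\ge0$ whose integrals over all segments of some fixed length are bounded away from zero;
\item on a smooth exterior domain, every continuous $b\ge0$ which satisfies the exterior geometric control condition and is bounded away from zero near infinity;
\item every measurable majorant of one of these.
\end{itemize}
For all such $b$, Theorems~\ref{thm:A} and~\ref{thm:C} apply to all data in $W^{1,2}_0(\Omega)\times L^2(\Omega)$. By comparison, \cite[Theorem~1.7]{KLT} requires $b\in C^1$ with bounded gradient, and regular matched data.

\subsection{Examples: optimality of the exponents}
Consider (DW$_0$), which satisfies Hypothesis~\ref{hyp:2}. Let the Fourier transform $\mathcal Fx_0$ be supported in $|\zeta|\le\frac12$. Then $\mathcal Fu(t)=e^{-t\mu(\zeta)}\mathcal Fx_0$, with $\mu(\zeta)=\frac12-(\frac14-|\zeta|^2)^{1/2}$, defines a solution. Hence, for every finite absolutely continuous measure $\nu\ge0$ on $(0,\frac12)$, there is a solution with
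\[
\|u(t)\|^2=\int e^{-2t\mu}\,d\nu(\mu).
\]

\smallskip
\noindent{\bf The exponent $2/3$.} For $0<\alpha<1$, the function $e^{-2t^\alpha}$ is the Laplace transform of a one-sided stable density. Truncating the density changes the transform by an exponentially small term. So every rate in Corollary~\ref{cor:D}(iii) occurs, and the exponent in part (ii) cannot be lowered.

\smallskip
\noindent{\bf The exponent $1/2$.} Fix $\delta>0$ and put $n_j=8^j$. Let $\nu$ give mass $e^{-2\delta n_{j-1}}$ to $[1/(n_j+1),1/n_j]$ for each $j\ge1$, and no mass elsewhere. Then
\[
\|u(t)\|\ge e^{-\delta n_{j-1}-t/n_j}\ge e^{-2\sqrt{\delta t}},\qquad \delta n_{j-1}^2\le t\le\delta n_j^2 .
\]
The intervals with index less than $j$ lie in $[4/n_j,\frac12)$, and those with index greater than $j$ have total mass $O(e^{-2\delta n_j})$. Therefore $\|u(t)\|\asymp e^{-\delta n_{j-1}-t/n_j}$ on $[\delta n_j^2/4,\delta n_j^2/2]$, uniformly in $j$. Condition (c) fails, and $u$ is not diffusive. Thus $o(t^{1/2})$ cannot be replaced by $O(t^{1/2})$ in Corollary~\ref{cor:D}(i), however small the constant.

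\section{Proof of the abstract expansion}

We follow the contour method of \cite{Ni}. The Plancherel argument used there is replaced by time averaging in Lemma~\ref{lem:high}. That lemma is in the spirit of the Weis--Wrobel theorem \cite{WW} on exponential decay with the loss of one derivative.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:compare}
If \emph{(HE)} is well posed and $\cU$ is polynomially bounded, then the first bound in \eqref{eq:KLT} implies \emph{(H)}. The second bound in \eqref{eq:KLT} implies \emph{(P)}.
\end{lemma}

\begin{proof}
By \eqref{eq:res}, $\|\la R(\la)\|\le C(1+|\la|)^l(\Re\la)^{-l-1}$ on $\C_+$ for some integer $l\ge0$. A holomorphic function with such a bound, which extends continuously and boundedly to $i\R\setminus\{0\}$, is bounded on $\C_+$; this is the maximum principle \cite[Proposition~4.15]{KLT}. The second assertion follows from $R_D(\la)=R_D(1)+(1-\la)R_D(\la)BR_D(1)$.
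\end{proof}

For the rest of this section we assume Hypothesis~\ref{hyp:1}.

\begin{lemma}\label{lem:region}
Let $\psi\in(\pi/2,\phi)$ be close enough to $\pi/2$, let $\delta\in(0,1)$ be small enough, and put $c=\delta|\cos\psi|$. Then $\la R(\la)$ exists and is bounded on
\[
\cG=\{\la\ne0:\ |\arg\la|\le\psi,\ \Re\la\ge-c\},
\]
and $\la R_D(\la)$ is bounded on $\cG_\delta=\{\la\in\cG:|\la|\le\delta\}$.
\end{lemma}

\begin{proof}
Let $M$ be the bound in (H), and let $\la=-a+is$ with $0<a\le|s|$. Then $P(\la)-P(is)=-a(\la+is+B)$, and so
\[
\|P(\la)-P(is)\|\,\|R(is)\|\le M\big(3a+\|B\|a/|s|\big).
\]
On $\cG$ we have $a\le\delta$ and $a/|s|\le|\cot\psi|$, so the right-hand side can be made at most $\frac12$. A Neumann series gives $\|\la R(\la)\|\le4M$ on $\cG$. Since $P_D(\la)=P(\la)-\la^2$, a second Neumann series gives $\|\la R_D(\la)\|\le8M$ on $\cG_\delta$ if $8M\delta\le1$.
\end{proof}

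Let $\Gamma_\delta$ be the part of $\Gamma$ in $|\la|\le\delta$, where $\varrho<\delta$. Its endpoints lie on the line $\Re\la=-c$. If $q$ is holomorphic near $\cG_\delta$ and $\|q(\la)\|\le|\la|^{l-1}$ on $\cG_\delta$ for some $l\ge1$, then the choice $\varrho=\delta/(2t)$ gives
\begin{equation}\label{eq:hankel}
\Big\|\int_{\Gamma_\delta}e^{\la t}q(\la)\,d\la\Big\|\le C_l\,t^{-l},\qquad t\ge1 .
\end{equation}
If $q$ is holomorphic near the disc $|\la|\le\delta$, then $\Gamma_\delta$ may be replaced by a vertical segment, and
\begin{equation}\label{eq:segment}
\Big\|\int_{\Gamma_\delta}e^{\la t}q(\la)\,d\la\Big\|\le 2e^{-ct}\max_{|\la|\le\delta}\|q(\la)\| .
\end{equation}

\begin{lemma}\label{lem:high}
For all $\bx\in\cX$ and $t\ge1$,
\[
\Big\|u(t)-\frac1{2\pi i}\int_{\Gamma_\delta}e^{\la t}\hat u(\la)\,d\la\Big\|\le Ce^{-ct/2}\|\bx\|_\cX .
\]
\end{lemma}

\begin{proof}
Let $\|\bx\|_\cX=1$, and choose $\omega\ge1$ with $\|\cU(t)\|\le Ce^{(\omega-1)t}$. By \eqref{eq:res}, $\|\mu\hat u(\mu)\|\le C$ for $\Re\mu=\omega$. Applying $P(\la)$ to both sides verifies the identity
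\[
\hat u(\la)-\hat u(\mu)=(\mu-\la)R(\la)\big((\la+\mu+B)\hat u(\mu)-x_0\big).
\]
With $\mu=\omega+i\Im\la$ it yields
\begin{equation}\label{eq:uhat}
\|\hat u(\la)\|\le C/|\la|,\qquad\la\in\cG,\quad\Re\la\le\omega .
\end{equation}

Extend $u$ by zero to negative times, and put $u_\eps(t)=\eps^{-1}\int_{t-\eps}^tu$ for $0<\eps\le1$. This function is continuous, and its Laplace transform is $k_\eps\hat u$, where $k_\eps(\la)=(1-e^{-\eps\la})/(\eps\la)$. For $-c\le\Re\la\le\omega$ we have
\[
|k_\eps(\la)|\le C\min(1,|\eps\la|^{-1}),\qquad|k_\eps(\la)-1|\le C\eps|\la| .
\]
By \eqref{eq:uhat}, the inversion integral for $u_\eps(t)$ over $\Re\la=\omega$ converges absolutely. It can be moved to the union of $\Gamma_\delta$ and two half-lines on $\Re\la=-c$. The half-lines contribute $O(e^{-ct}(1+|\log\eps|))$. On $\Gamma_\delta$, replacing $k_\eps$ by $1$ costs $O(\eps)$, by \eqref{eq:hankel}. Finally $\|u(t)-u_\eps(t)\|\le C\eps e^{\omega t}$, because $\|u'(s)\|\le Ce^{\omega s}$. It remains to take $\eps=e^{-(\omega+c)t}$.
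\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We have $RP_D=I-\la^2R$ on $\Dom(A)$. The definitions give $\hat u-q_0=RP_Dq_1$ and $-\la^2Rq_j=RP_Dq_{j+1}$ for $j\ge1$. By induction,
\[
r_N:=\hat u-\sum_{j<N}q_j=(I-\la^2R)q_N,\qquad N\ge1 .
\]
Lemma~\ref{lem:region} therefore gives $\|r_N(\la)\|\le C|\la|^{N-1}\|\bx\|_\cX$ on $\cG_\delta$.

The function $u^{(k)}$ is the solution with data $\cA^k\bx$. Its transform is $\la^k\hat u(\la)-\sum_{i<k}\la^{k-1-i}u^{(i)}(0)$. We apply Lemma~\ref{lem:high} to it and use \eqref{eq:segment} for the polynomial. By (P), the part $\Gamma\setminus\Gamma_\delta$ contributes $O(e^{-ct/2}\|\bx\|_\cX)$ to each $v_j^{(k)}(t)$ for $t\ge1$. Hence
\[
u^{(k)}(t)-\sum_{j<N}v_j^{(k)}(t)=\frac1{2\pi i}\int_{\Gamma_\delta}e^{\la t}\la^kr_N(\la)\,d\la+O\big(e^{-ct/2}\|\bx\|_{\Dom(\cA^k)}\big),
\]
and (i) follows from \eqref{eq:hankel}.

For $z\in\Dom(A)$, the function $R_D(\la)Az=z-\la R_D(\la)Bz$ is bounded on $\cG_\delta$. So under the assumptions of (ii) we have $q_1=O(|\la|)$ and $r_N=O(|\la|^N)$, which gains one power of $t$. Part (iii) follows from (i) with $N=1$ and $k=0$.\qed

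\section{Reduction of (HE) and (PE) in the selfadjoint case}

In this section and the next we assume Hypothesis~\ref{hyp:2}. Then (HE) is well posed with $V=\Dom(A^{1/2})$. The energy $\|A^{1/2}u\|^2+\|u'\|^2$ does not increase, so $\|\cU(t)\|\le C(1+t)$.

\subsection{Pencil estimates}

\begin{lemma}\label{lem:sa}
The operator $A+B$ is boundedly invertible, and Hypothesis~\ref{hyp:1} holds. Moreover, for all small non-real $\la$,
\begin{equation}\label{eq:im}
\la\in\rho(\cA)\quad\text{and}\quad\|(\la-\cA)^{-1}\|\le C/|\Im\la| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $(A+B)y_j\to0$ for unit vectors $y_j$. Then $\ip{By_j}{y_j}\to0$, so $By_j\to0$ and $Ay_j\to0$. This gives $\|R(is)\|\ge s^{-2}$, which is false for small $s$. Hence $A+B$ is invertible. From now on we equip $V$ with the equivalent inner product
\[
(y,z)_V=\ip{A^{1/2}y}{A^{1/2}z}+\ip{By}{z}.
\]

Condition (H) follows from Lemma~\ref{lem:compare}. For $\la=|\la|e^{i\vartheta}\ne0$ with $|\vartheta|<\pi$, and $y\in\Dom(A)$,
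\[
\Re\big(e^{-i\vartheta/2}\ip{P_D(\la)y}{y}\big)\ge\cos(\vartheta/2)\min(1,|\la|)\|y\|_V^2 .
\]
Since $P_D(\la)^*=P_D(\bar\la)$, this proves (P).

Next, $(1-\la)^{-1}P(\la)=(1-\la)^{-1}(A+B+I)-B-I-\la$, and so
\[
\Im\frac{\ip{P(\la)y}{y}}{1-\la}=\Im\la\,\Big(\frac{\|y\|_V^2+\|y\|^2}{|1-\la|^2}-\|y\|^2\Big).
\]
For small $\la$ the bracket is at least $\frac12\|y\|_V^2$. Thus $|\Im\la|\,\|y\|_V\le C\|P(\la)y\|$. As $P(\la)^*=P(\bar\la)$, we obtain $\|R(\la)\|_{\cL(X,V)}\le C/|\Im\la|$. Now \eqref{eq:im} follows from \eqref{eq:res}.
\end{proof}

\subsection{The slow part of a solution to (HE)}
The next proposition is a form of the local spectral theorem for spectrum of positive type; compare Langer, Markus and Matsaev \cite{LMM}. We give a direct proof based on the Dyn'kin--Helffer--Sj\"ostrand formula, for which see \cite{Da}. We write $J(y_0,y_1)=y_0$.

\begin{proposition}\label{prop:slow}
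There are a closed $\cA$-invariant subspace $\cY$ of $\cX$ contained in $\Dom(\cA)$, an inner product $[\cdot,\cdot]$ on $\cY$ with norm $|\cdot|$, and $\Pi\in\cL(\cX,\cY)$ such that
\begin{itemize}
\item[(i)] $\|J\eta\|\asymp|\eta|\asymp\|\eta\|_\cX$ for $\eta\in\cY$;
\item[(ii)] $Z:=-\cA|_\cY$ is selfadjoint for $[\cdot,\cdot]$, and $0\le Z\le I$;
\item[(iii)] $\|u(t)-Je^{-tZ}\Pi\bx\|\le Ce^{-c_1t}\|\bx\|_\cX$ for some $c_1>0$, all $\bx\in\cX$ and all $t\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $r>0$ define $\chi_r$ on $\C$ by
\[
\chi_r(r(a+ib))=(\chi(a)+ib\chi'(a))\chi(b),\qquad a,b\in\R .
\]
Then $\chi_r=1$ on the square $[-r,r]^2$, $\chi_r=0$ outside $[-2r,2r]^2$, and $|\bar\partial\chi_r(z)|\le Cr^{-2}|\Im z|$. For small $r$, \eqref{eq:im} allows us to define
\[
\Pi_r=\frac1\pi\int_\C\bar\partial\chi_r(z)\,(\cA-z)^{-1}\,d^2z ,
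\]
where $d^2z$ is area measure. We have $\cA(\cA-z)^{-1}=I+z(\cA-z)^{-1}$ and $\int\bar\partial\chi_r\,d^2z=0$. Hence $\Pi_r$ maps $\cX$ into $\Dom(\cA)$, commutes with $\cA$, and satisfies $\|\cA\Pi_r\|\le Cr$ with $C$ independent of $r$.

The resolvent identity and the Cauchy--Pompeiu formula give, for small non-real $\la$,
\begin{equation}\label{eq:HS}
(\cA-\la)^{-1}\Pi_r=\chi_r(\la)(\cA-\la)^{-1}+\frac1\pi\int_\C\frac{\bar\partial\chi_r(z)}{z-\la}(\cA-z)^{-1}\,d^2z .
\end{equation}
Integrate \eqref{eq:HS} against $\pi^{-1}\bar\partial\chi_{3r}(\la)$. Since $\chi_{3r}=1$ near the support of $\chi_r$, the result is $\Pi_{3r}\Pi_r=\Pi_r$. We put $\Pi=\Pi_r$ and $\cY=\Ker(I-\Pi_{3r})$. Then $\cY$ is closed and $\cA$-invariant, $\Ran(\Pi)\subset\cY\subset\Dom(\cA)$, and $\|\cA|_\cY\|\le Cr$.

Let $\eta=(y_0,y_1)\in\cY$. For small $r$, the bound on $\cA\eta$ gives
\[
\|y_1\|_V+\|Ay_0+By_1\|\le Cr\|y_0\|_V .
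\]
Hence $\ip{Ay_0}{y_0}\le Cr\|y_0\|_V^2$, and so $\ip{By_0}{y_0}\ge(1-Cr)\|y_0\|_V^2$. For $\tilde\eta=(z_0,z_1)\in\cY$ define
\[
[\eta,\tilde\eta]=\ip{By_0}{z_0}+\ip{y_1}{z_0}+\ip{y_0}{z_1}.
\]
If $r$ is fixed and small enough, then $[\eta,\eta]$, $\|y_0\|^2$ and $\|\eta\|_\cX^2$ are all comparable to $\|y_0\|_V^2$. This proves (i).

The form $[\cA\eta,\tilde\eta]=\ip{y_1}{z_1}-\ip{Ay_0}{z_0}$ is Hermitian, so $Z$ is selfadjoint. Its spectral radius is at most $Cr\le1$. Each point of $\sigma(-Z)$ is an approximate eigenvalue of $\cA$, and $\C_+\subset\rho(\cA)$. This proves (ii).

Finally, $\cU(t)\Pi\bx=e^{-tZ}\Pi\bx$. By \eqref{eq:HS}, $(\la-\cA)^{-1}(I-\Pi)$ extends holomorphically to $|\la|<r$. We apply Lemma~\ref{lem:high}, with $\delta<r$, to the data $(I-\Pi)\bx$ and use \eqref{eq:segment}. This gives (iii).
\end{proof}

\subsection{The solutions to (PE)}
Put $G=(A+B)^{-1}$ and $K=GB$. Both map $X$ into $\Dom(A)$ and are bounded from $X$ to $V$, and $GA=I-K$ on $\Dom(A)$. Since $(Ky,z)_V=\ip{By}{z}$, the operator $K$ is selfadjoint on $V$, with $0\le K\le I$. Let
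\[
\Lambda=K^{-1}-I\quad\text{on}\quad V_0=V\ominus\Ker(K|_V).
\]
This is a non-negative selfadjoint operator, possibly unbounded.

\begin{lemma}\label{lem:PE}
If $y\in V_0$, then $v(t)=e^{-t\Lambda}y$ is a classical solution of \emph{(PE)} for $t>0$, and for $t\ge0$ if $y\in\Dom(\Lambda)$. Conversely, every solution of \emph{(PE)} on $(t_0,\infty)$ takes values in $V_0$ and satisfies $v(t)=e^{-(t-s)\Lambda}v(s)$ for $t\ge s>t_0$.
\end{lemma}

\begin{proof}
For $v=e^{-t\Lambda}y$ we have $v=K(I+\Lambda)v=GB(v-v')$. Thus $v\in\Dom(A)$ and $Av=-Bv'$.

Conversely, let $v$ be a solution and put $z=Kv\in C((t_0,\infty);V)$. Applying $G$ to the integrated equation gives $z(t)-z(s)+\int_s^t(v-z)=0$, that is, $v=z-z'$. Applying $K$ to this identity gives
\[
Kz(t)-Kz(s)+(I-K)\int_s^tz=0\quad\text{in }V.
\]
Projection onto $\Ker(K|_V)$ shows that $z(t)\in V_0$. Applying $\mathbf 1_{[\eps,1]}(K)$ and letting $\eps\to0$, we get $z(t)=e^{-(t-s)\Lambda}z(s)$. Hence $v=(I+\Lambda)z$ has the asserted form.
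\end{proof}

\section{Proofs of Theorem \ref{thm:C} and Corollary \ref{cor:D}}

\subsection{Proof of Theorem \ref{thm:C}(i)}
Let $v$ be a profile of $u$. We show that $v$, and hence $u$, does not decay exponentially. Fix a time at which $v\ne0$, and let $\mu_0\ge0$ be the least point in the support of the spectral measure of that vector with respect to $\Lambda$. By Lemma~\ref{lem:PE}, the normalized spectral measures of $v(t)$ concentrate at $\mu_0$ as $t\to\infty$, with convergence of all moments. Thus, up to errors $o(\|v(t)\|_V)$ in $V$, uniformly in $s\in[0,1]$,
\[
v(t+s)=e^{-\mu_0s}v(t),\qquad v'(t)=-\mu_0v(t),\qquad Kv(t)=(1+\mu_0)^{-1}v(t).
\]
The last relation and $(Kv,v)_V=\ip{Bv}{v}$ give $\|v(t)\|\asymp\|v(t)\|_V$ for large $t$.

Take a nonzero $0\le\varphi\in C_c^\infty(0,1)$. For every $y\in\Dom(A)$, (HE) implies
\[
\int_0^1\ip{u(t+s)}{\varphi''(s)y-\varphi'(s)By+\varphi(s)Ay}\,ds=0 .
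\]
Choose $y=v(t)$. Then $Ay=\mu_0By+o(\|y\|)$ and $u(t+s)=e^{-\mu_0s}y+o(\|y\|)$. After integration by parts the terms containing $B$ cancel, and
\[
\mu_0^2\,\|y\|^2\int_0^1e^{-\mu_0s}\varphi(s)\,ds=o(\|y\|^2).
\]
So $\mu_0=0$, and $e^{ct}\|v(t)\|\to\infty$ for every $c>0$.\qed

\subsection{Auxiliary lemmas}
Let $u$ be a solution which does not decay exponentially. We use logarithmic convexity, in the manner of Agmon and Nirenberg \cite{AN}. Put
\begin{gather*}
\xi=\Pi\bx,\qquad w(t)=Je^{-tZ}\xi,\qquad h(t)=-\log|e^{-tZ}\xi|,\\
\eta(t)=e^{h(t)}e^{-tZ}\xi,\qquad\kappa(t)=h'(t).
\end{gather*}
By Proposition~\ref{prop:slow}(iii), $\xi\ne0$, and $0$ lies in the support of its spectral measure with respect to $Z$. Hence $h(t)=o(t)$. Differentiation gives
\begin{equation}\label{eq:kappa}
\kappa=[Z\eta,\eta]\in[0,1],\qquad\kappa'=-2|(Z-\kappa)\eta|^2 .
\end{equation}
So $h$ is concave and $\kappa$ decreases to $0$. The function $w$ is a smooth classical solution of (HE), and
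\begin{equation}\label{eq:uw}
\|w(t)\|\asymp e^{-h(t)},\qquad\|u(t)-w(t)\|=o(e^{-h(t)}).
\end{equation}
This proves the existence of $t_*$ and $t_n$ in Theorem~\ref{thm:C}(ii). After a translation of time we may assume that $t_*=0$, so that $\|u\|\asymp e^{-h}$ on $[0,\infty)$. Define
\[
\tau_n=\inf\{t\ge0:h'(t)\le1/n\}.
\]
Then $1/(n+1)\le\kappa\le1/n$ on $[\tau_n,\tau_{n+1})$.

\begin{lemma}\label{lem:gap}
Each of the conditions \emph{(b)} and \emph{(c)} is equivalent to
\begin{equation}\label{eq:gap}
\tau_{n+1}-\tau_n=o(n^2).
\end{equation}
Here $h$ may be any concave $C^1$-function with $h'\to0$ and $\|u\|\asymp e^{-h}$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Put $H_n(t)=t/n-h(t)$, so that $|H_n-\log g_n|\le C_0$ for all $n$. For integers $1\le L<n$,
\begin{equation}\label{eq:slope}
H_n'\le-\frac L{2n^2}\ \text{ on }[0,\tau_{n-L}),\qquad H_n'\ge\frac L{2n^2}\ \text{ on }[\tau_{n+L},\infty).
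\end{equation}
Since $H_n(t_n)\le\min H_n+2C_0$, it follows that
\[
\tau_{n-L}-4C_0n^2/L\le t_n\le\tau_{n+L}+4C_0n^2/L .
\]
As $L$ is arbitrary, \eqref{eq:gap} gives $t_n-\tau_n=o(n^2)$, and hence (b). The same inequalities give
\[
\tau_{n+1}-\tau_n\le t_{n+1+L}-t_{n-L}+8C_0(n+1+L)^2/L,
\]
so (b) implies \eqref{eq:gap}.

For intervals as in (c), \eqref{eq:slope} gives $|I_n|\le\tau_{n+L}-\tau_{n-L}+Cn^2/L$. So \eqref{eq:gap} implies (c). Conversely, $H_n$ varies by at most $1$ on $[\tau_n,\min(\tau_{n+1},\tau_n+n^2)]$, so (c) implies \eqref{eq:gap}.
\end{proof}

If $\kappa$ has a zero, then $Z\xi=0$. In that case all $\tau_n$ vanish, and $w$ is a constant in $\Ker(A)$, which is a profile of $u$. So we assume from now on that $\kappa>0$. Then $\tau_n\to\infty$.

\begin{lemma}\label{lem:second}
There is a non-negative $m\in L^1(0,\infty)$ such that
\[
|Z^2\eta|\le16\kappa^2+m,\qquad|(Z^2-\kappa^2)\eta|\le5\kappa|\kappa'|^{1/2}+m .
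\]
\end{lemma}

\begin{proof}
Split $\eta(s)$ spectrally at $4\kappa(s)$. For $0\le\mu\le4\kappa$ we have $\mu^2\le16\kappa^2$ and $|\mu^2-\kappa^2|\le5\kappa|\mu-\kappa|$. In view of \eqref{eq:kappa}, it remains to bound $|Z^2\mathbf 1_{(4\kappa(s),\infty)}(Z)\eta(s)|$ by an integrable function.

For $j\ge0$, let $\Delta_j=(2^{-j-1},2^{-j}]$ and $\sigma_j=\tau_{2^{j+2}}$. If $\Delta_j$ meets $(4\kappa(s),\infty)$, then $s\ge\sigma_j$, and
\[
|\mathbf 1_{\Delta_j}(Z)\eta(s)|\le e^{h(s)-h(\sigma_j)}e^{-2^{-j-1}(s-\sigma_j)}\le e^{-2^{-j-2}(s-\sigma_j)}.
\]
So we may take $m(s)=\sum_{j:\,\sigma_j\le s}4^{-j}e^{-2^{-j-2}(s-\sigma_j)}$, whose integral equals $8$.
\end{proof}

Put
\[
D(t,s)=h(s)+\kappa(s)(t-s)-h(t)=\int_s^t(\kappa(s)-\kappa(r))\,dr\ge0 .
\]

\begin{lemma}\label{lem:kernel}
If \eqref{eq:gap} holds, then
\[
\Theta(t):=\int_0^\infty e^{-D(t,s)}|Z^2\eta(s)|\,ds\to0,\qquad t\to\infty .
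\]
\end{lemma}

\begin{proof}
For fixed $s$ we have $D(t,s)\to\infty$, because $\kappa(s)>0$ and $h(t)=o(t)$. By Lemma~\ref{lem:second} and dominated convergence, it suffices to make $\limsup_{t\to\infty}\int_T^\infty e^{-D(t,s)}\kappa(s)^2\,ds$ arbitrarily small by the choice of $T$.

Let $a_n=(\tau_{n+1}-\tau_n)/n^2$, so that $\int_{\tau_n}^{\tau_{n+1}}\kappa^2\le a_n$. Fix an integer $L\ge2$, and choose $n_1\ge L$ such that $a_n\le L^{-2}$ for $n\ge n_1$. Let $t\in[\tau_N,\tau_{N+1})$ and $s\in[\tau_n,\tau_{n+1})$, where $n,N\ge n_1$ and $n\ne N$.

Suppose that $j$ lies strictly between $n$ and $N$ and that $l:=|j-n|\ge L$. Then $[\tau_j,\tau_{j+1})$ lies between $s$ and $t$, and for $r$ in this interval
\[
|\kappa(s)-\kappa(r)|\ge\frac{l-1}{(j+1)(n+1)}\ge\frac l{8j(j+l)}\ge\frac L{16j^2}.
\]
So this interval contributes at least $La_j/16$ to $D(t,s)$. Let $S_n$ be the sum of the $a_j$ over all $j$ between $n$ (included) and $N$ (excluded). The terms with $|j-n|<L$ add up to at most $1/L$. Hence
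\[
D(t,s)\ge(LS_n-1)/16 .
\]
On either side of $N$, $S_n$ increases by $a_n$ when the index moves away from $N$ and reaches $n$. So on each side $\sum a_ne^{-LS_n/16}$ is a lower Riemann sum for $e^{-Lx/16}$ on a part of $(0,\infty)$, and is at most $16/L$. Adding the term $n=N$, we obtain
\[
\int_{\tau_{n_1}}^\infty e^{-D(t,s)}\kappa(s)^2\,ds\le L^{-2}+32e^{1/16}L^{-1},\qquad t\ge\tau_{n_1}.
\]
Since $L$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}(ii): construction of a profile}
Assume \eqref{eq:gap}. As in Levinson's asymptotic integration \cite{Le}, we integrate the fast modes from $0$ and the slow modes from infinity. Here the dividing point $\kappa(s)$ moves through the spectrum.

Applying $G$ to the equation for $w$ gives
\begin{equation}\label{eq:wK}
Kw'+(I-K)w=-Gw''\quad\text{in }V.
\end{equation}
Let $Q=\mathbf 1_{[1/2,1]}(K)$. On $\Ker(Q)$ we have $I-K\ge\frac12$. Also $|Z^2\eta|\le|Z\eta|\le\kappa^{1/2}$, since $0\le Z\le I$. Therefore
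\begin{equation}\label{eq:Qw}
\|(I-Q)w(t)\|_V\le C(\|w'(t)\|+\|w''(t)\|)=o(e^{-h(t)}).
\end{equation}

On $QV$ we have $0\le\Lambda\le I$. By \eqref{eq:wK}, the function $p=Qw$ satisfies
\[
p'+\Lambda p=F:=-K^{-1}QGw'',\qquad\|F(s)\|_V\le Ce^{-h(s)}|Z^2\eta(s)| .
\]
In particular,
\begin{equation}\label{eq:F}
\int_0^\infty e^{-\kappa(s)(t-s)}\|F(s)\|_V\,ds\le Ce^{-h(t)}\Theta(t).
\end{equation}
Let $E_s=\mathbf 1_{[0,\kappa(s)]}(\Lambda)$, and define
\begin{equation}\label{eq:datum}
y=p(0)+\int_0^\infty e^{s\Lambda}E_sF(s)\,ds,\qquad v(t)=e^{-t\Lambda}y .
\end{equation}
The integral converges absolutely in $QV$, by \eqref{eq:F} with one large $t$ and $\kappa\le1$. By Lemma~\ref{lem:PE}, $v$ is a classical solution of (PE) on $[0,\infty)$. Duhamel's formula gives
\[
p(t)-v(t)=\int_0^te^{-(t-s)\Lambda}(I-E_s)F(s)\,ds-\int_t^\infty e^{-(t-s)\Lambda}E_sF(s)\,ds .
\]
In both integrals the operator acting on $F(s)$ has norm at most $e^{-\kappa(s)(t-s)}$. So \eqref{eq:F} and Lemma~\ref{lem:kernel} yield $\|p(t)-v(t)\|_V=o(e^{-h(t)})$. Together with \eqref{eq:uw} and \eqref{eq:Qw}, this shows that $v$ is a profile of $u$.

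\subsection{Proof of Theorem \ref{thm:C}(ii): necessity}
Let $v$ be a profile of $u$, so that $\|v-w\|=o(e^{-h})$. Suppose that \eqref{eq:gap} fails. Then, for every sufficiently small $\eps>0$, we have $\tau_{n+1}-\tau_n\ge\eps n^2$ for infinitely many $n$. All limits below are taken along these $n$. Put
\[
\alpha=\tau_n,\qquad\beta=\alpha+\eps n^2,\qquad\gamma=\tfrac12(\alpha+\beta),\qquad s^*=\alpha+\beta-s .
\]
On $[\alpha,\beta]$ the decreasing function $\kappa$ varies by at most $n^{-2}$. Hence
\[
1\le\vartheta(s):=e^{2h(\gamma)-h(s)-h(s^*)}\le e^\eps,\qquad s\in[\alpha,\beta].
\]
Since $Z$ is selfadjoint, $[\eta(s),\eta(s^*)]=1/\vartheta(s)$, and so $|\eta(s)-\eta(s^*)|^2\le2\eps$. By Proposition~\ref{prop:slow}(i), we can fix $\eps$ so small that
\begin{equation}\label{eq:pos}
\Re\ip{J\eta(s)}{J\eta(s^*)}\ge c_2>0,\qquad s\in[\alpha,\beta],
\end{equation}
with $c_2$ independent of $n$.

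By Lemma~\ref{lem:PE}, $v$ is a classical solution for large times. The two equations and the symmetry of $A$ and $B$ give
\[
\frac d{ds}\ip{Bv(s)}{w(s^*)}=-\ip{v(s)}{Aw(s^*)+Bw'(s^*)}=\ip{v(s)}{w''(s^*)}.
\]
Thus
\begin{equation}\label{eq:green}
\ip{Bv(\beta)}{w(\alpha)}-\ip{Bv(\alpha)}{w(\beta)}=\int_\alpha^\beta\ip{v(s)}{w''(s^*)}\,ds .
\end{equation}
By Lemma~\ref{lem:second}, $\int_\alpha^\beta|Z^2\eta|\le16\eps+\|m\|_{L^1}$. So replacing $v$ by $w$ changes each side of \eqref{eq:green} by $o(e^{-2h(\gamma)})$. After this replacement the left-hand side is purely imaginary. We conclude that
\begin{equation}\label{eq:zero}
\int_\alpha^\beta\vartheta(s)\Re\ip{J\eta(s)}{JZ^2\eta(s^*)}\,ds\to0 .
\end{equation}

On the other hand, Lemma~\ref{lem:second} and the Cauchy--Schwarz inequality give
\[
\int_\alpha^\beta|(Z^2-\kappa^2)\eta|\le\frac5n(\beta-\alpha)^{1/2}\big(\kappa(\alpha)-\kappa(\beta)\big)^{1/2}+\int_\alpha^\infty m\le\frac{5\sqrt\eps}n+\int_\alpha^\infty m\to0 .
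\]
So we may replace $Z^2$ by $\kappa(s^*)^2$ in \eqref{eq:zero}. By \eqref{eq:pos}, the resulting integral is at least $c_2\eps n^2/(n+1)^2$. This contradiction proves \eqref{eq:gap}. With Lemma~\ref{lem:gap}, the proof of Theorem~\ref{thm:C} is complete.\qed

\subsection{Proof of Corollary \ref{cor:D}}
In (i)--(iii) the solution does not decay exponentially, and the case $\kappa\equiv0$ is trivial.

(i) We have $\tau_n/n\le h(\tau_n)-h(0)=o(\tau_n^{1/2})$. Hence $\tau_n=o(n^2)$, which implies \eqref{eq:gap}.

(ii) By \eqref{eq:gap}, $\tau_n=o(n^3)$. For $t\in[\tau_n,\tau_{n+1})$ we have $t\kappa(t)^3\le\tau_{n+1}/n^3$. So $\kappa(t)=o(t^{-1/3})$ and $h(t)=o(t^{2/3})$.

(iii) Apply Lemma~\ref{lem:gap} with $h(t)=(1+t)^\alpha$. For large $n$ we get $\tau_n=(\alpha n)^{1/(1-\alpha)}-1$. So \eqref{eq:gap} holds exactly when $1/(1-\alpha)<3$.

(iv) Since $A$ is injective, so is $Z$. The data $\bx-\mathbf 1_{[0,\eps]}(Z)\Pi\bx$ therefore converge to $\bx$ as $\eps\to0$. By Proposition~\ref{prop:slow}(iii), they give exponentially decaying solutions. Hence the closed sets
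\[
\{\bx\in\cX:\ \|u(t)\|\ge e^{-t^{2/3}}\text{ for all }t\ge k\},\qquad k\in\N,
\]
have empty interior. By (ii), their union contains all diffusive data.

Next, $0\in\sigma(Z)$. Otherwise $\|u(t)\|\le Ce^{-ct}\|\bx\|_\cX$ for all data, so $R(\la)$ is bounded as $\la\downarrow0$, and $A$ is invertible. As $Z$ is injective, there are unit vectors $\xi_j\in\cY$ with disjoint spectral supports in $(0,2^{-j}]$. For $\xi=\sum2^{-j}\xi_j$ we have $|e^{-tZ}\xi|\gtrsim1/t$ for $t\ge1$, so $\xi$ gives a diffusive solution by (i). The sum of a nonzero multiple of this solution and an exponentially decaying solution is again diffusive. This proves density.\qed

\section{Proof of Theorem \ref{thm:B}}

We build orbits of a non-normal semigroup which decay slowly at first and faster later. The damping couples each of them to a scalar mode with an intermediate rate. In a solution of (PE), that mode cannot be negligible at both early and late times. The notation in this section is independent of Sections~4 and~5.

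\subsection{The operators}
We may assume $\eps\le1$. Put $x=1+\eps/4$. Choose $\beta\in(0,1)$ so small that $(1-\beta)x>1$ and $x-1-\log x\ge\beta$, and put $\varrho=(1-\beta)e^\beta\in(0,1)$. Let $U$ be the backward shift on $\ell^2$, with basis $e_0,e_1,\dots$, and let $S=I-\varrho U$. Then $\|e^{-\tau S}\|\le e^{-(1-\varrho)\tau}$, and
\[
\varphi_n(\tau):=e^{-\tau S}e_n=e^{-\tau}\sum_{j=0}^n\frac{(\varrho\tau)^j}{j!}\,e_{n-j}.
\]
This formula gives $\|\varphi_n(\tau)\|\ge e^{-\tau}$ and, as $n\to\infty$,
\begin{gather}
\|\varphi_n(nx)\|\le e^{-nx}x^ne^n\le e^{-\beta n},\qquad
\int_0^\infty e^{\beta\tau}\|\varphi_n(\tau)\|\,d\tau\le\sum_{j=0}^n\frac{e^{\beta j}}{1-\beta}\le Ce^{\beta n},\label{eq:phi1}\\
\int_1^{nx}e^{\beta\tau}\ip{\varphi_n(\tau)}{e_0}\,d\tau=\frac{e^{\beta n}}{1-\beta}\int_{1-\beta}^{(1-\beta)xn}\frac{\sigma^ne^{-\sigma}}{n!}\,d\sigma\sim\frac{e^{\beta n}}{1-\beta}.\label{eq:phi2}
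\end{gather}
The last step uses $(1-\beta)x>1$ and Chebyshev's inequality for the gamma distribution.

With $k_0$ large, put for $k\ge1$
\[
n_k=(k+k_0)!,\qquad\mu_k=e^{-\beta n_k/2},\qquad c_1=1,\qquad c_{k+1}=\mu_k^{1+\eps}.
\]
Then $c_k=e^{-o(n_k)}$, $c_{k+1}\le c_k/2$ and $2\beta\mu_{k+1}\le(1-\varrho)\mu_k$. Let $z_k\in(0,2\mu_k)$ solve $z_k-z_k^2=\beta\mu_k$, and let $f(y)=-\ip{S^{-2}y}{e_0}$. On $X=\bigoplus_{k\ge1}(\ell^2\oplus\C)$ define
\[
Z=\bigoplus_k\begin{pmatrix}\mu_kS&0\\0&z_k\end{pmatrix},\qquad
B=\bigoplus_k\begin{pmatrix}I&0\\f&1\end{pmatrix},\qquad A=BZ-Z^2,\qquad A_0=Z-Z^2 .
\]

The numerical range of $Z$ lies in the sector $|\arg z|\le\arcsin\varrho$, and $(B-I)^2=0$. Fix $\phi\in(\pi/2,\pi-\arcsin\varrho)$. Then $\la(\la+Z)^{-1}$ and $(\la+B)^{-1}$ are bounded on $\Sigma_\phi$, independently of $k_0$. We have $\|Z\|\le2\mu_1$ and
\[
P(\la)=(\la+B-Z)(\la+Z),\qquad P_D(\la)=\big(B-Z^2(\la+Z)^{-1}\big)(\la+Z).
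\]
So for large $k_0$ both $\la R(\la)$ and $\la R_D(\la)$ are bounded on $\Sigma_\phi$. Here $V=X$ and $\cA$ is bounded, so by \eqref{eq:res} the function $\la(\la-\cA)^{-1}$ is bounded on $\Sigma_\phi$ too. Hence $\cU$ is bounded. The same argument applies to $(A_0,I)$, which proves (i).

The function
\[
u(t)=e^{-tZ}(c_ke_{n_k},0)_{k\ge1}=\big(c_k\varphi_{n_k}(\mu_kt),0\big)_{k\ge1}
\]
solves (HE) for both pairs. If $\mu_k^{-1}\le t\le\mu_{k+1}^{-1}$, then $\|u(t)\|\ge c_{k+1}/e\ge t^{-1-\eps}/e$. This proves (ii).

\subsection{Existence and non-existence of a profile}
For the pair $(A_0,I)$, take $v(t)=e^{-tA_0}u(0)=e^{tZ^2}u(t)$. On the blocks with $\mu_k\le t^{-2/3}$ we have $e^{tZ^2}-I=O(t^{-1/3})$. On the sum of the other blocks, both $u(t)$ and $v(t)$ are $O\big(\exp(-(1-\varrho-4\mu_1)t^{1/3})\big)$, where $4\mu_1<1-\varrho$ for large $k_0$. By (ii), $v$ is a profile.

Now suppose that $v=(y_k,\zeta_k)_{k\ge1}$ is a profile of $u$ for $(A,B)$. Then $v'=-(Z-B^{-1}Z^2)v$, and the scalar components satisfy
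\[
\zeta_k'+\beta\mu_k\zeta_k=\mu_k^2\ip{y_k}{e_0}.
\]
Write $n=n_k$ and $\mu=\mu_k$, with $k$ large. Integration from $1/\mu$ to $nx/\mu$ gives
\begin{equation}\label{eq:obstr}
e^{\beta nx}\zeta_k(nx/\mu)-e^\beta\zeta_k(1/\mu)=\mu\int_1^{nx}e^{\beta\tau}\ip{y_k(\tau/\mu)}{e_0}\,d\tau .
\end{equation}
We compare both sides with $M_k:=\mu c_ke^{\beta n}=e^{\beta n/2-o(n)}$. Separating the blocks before and after the $k$-th one, we have
\begin{equation}\label{eq:blocks}
\|u(\tau/\mu)\|\le2e^{-2\beta\tau}+c_k\|\varphi_n(\tau)\|+2c_{k+1},\qquad e^{\beta nx}c_{k+1}=e^{\beta n(1/2-\eps/4)}=o(M_k).
\end{equation}

For large times, $|\zeta_k|\le\|v-u\|\le\|u\|$. By \eqref{eq:phi1} and \eqref{eq:blocks}, the left-hand side of \eqref{eq:obstr} is therefore $O(e^{\beta n\eps/4})+o(M_k)=o(M_k)$.

The same estimates give $\mu\int_1^{nx}e^{\beta\tau}\|u(\tau/\mu)\|\,d\tau=O(M_k)$. Moreover,
\[
\|y_k(\tau/\mu)-c_k\varphi_n(\tau)\|=o(\|u(\tau/\mu)\|)\quad\text{as }k\to\infty,\ \text{uniformly in }\tau\ge1 .
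\]
By \eqref{eq:phi2}, the right-hand side of \eqref{eq:obstr} is thus asymptotic to $M_k/(1-\beta)$. This contradiction proves (iii).\qed

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon and L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. \textbf{16} (1963), 121--239.

\bibitem{AIK} L. Aloui, S. Ibrahim and M. Khenissi, \emph{Energy decay for linear dissipative wave equations in exterior domains}, J. Differential Equations \textbf{259} (2015), 2061--2079.

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{BJ} N. Burq and R. Joly, \emph{Exponential decay for the damped wave equation in unbounded domains}, Commun. Contemp. Math. \textbf{18} (2016), 1650012.

\bibitem{CH} R. Chill and A. Haraux, \emph{An optimal estimate for the difference of solutions of two abstract evolution equations}, J. Differential Equations \textbf{193} (2003), 385--395.

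\bibitem{CEG} T. Clarke, E. C. Eckstein and J. A. Goldstein, \emph{Asymptotic analysis of the abstract telegraph equation}, Differential Integral Equations \textbf{21} (2008), 433--442.

\bibitem{Da} E. B. Davies, \emph{The functional calculus}, J. London Math. Soc. (2) \textbf{52} (1995), 166--176.

\bibitem{FGGR} G. Fragnelli, G. R. Goldstein, J. A. Goldstein and S. Romanelli, \emph{Asymptotic parabolicity for strongly damped wave equations}, Proc. Sympos. Pure Math. \textbf{87} (2013), 119--131; cited in the version arXiv:1301.4979.

\bibitem{Ka} G. Karch, \emph{Selfsimilar profiles in large time asymptotics of solutions to damped wave equations}, Studia Math. \textbf{143} (2000), 175--197.

\bibitem{KLT} S. Kr\'ol, Y. Latushkin and Y. Tomilov, \emph{Diffusion phenomena for evolution equations}, arXiv:2611.14951 (2026).

\bibitem{LMM} H. Langer, A. Markus and V. Matsaev, \emph{Locally definite operators in indefinite inner product spaces}, Math. Ann. \textbf{308} (1997), 405--424.

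\bibitem{Le} N. Levinson, \emph{The asymptotic nature of solutions of linear systems of differential equations}, Duke Math. J. \textbf{15} (1948), 111--126.

\bibitem{Ni} H. Nishiyama, \emph{Remarks on the asymptotic behavior of the solution to damped wave equations}, J. Differential Equations \textbf{261} (2016), 3893--3940.

\bibitem{RTY} P. Radu, G. Todorova and B. Yordanov, \emph{The generalized diffusion phenomenon and applications}, SIAM J. Math. Anal. \textbf{48} (2016), 174--203.

\bibitem{So1} M. Sobajima, \emph{Higher order asymptotic expansion of solutions to abstract linear hyperbolic equations}, Math. Ann. \textbf{380} (2021), 1--19.

\bibitem{So2} M. Sobajima, \emph{Asymptotic expansion for a class of second-order evolution equations in the energy space and its applications}, arXiv:2410.19366 (2024).

\bibitem{SW} M. Sobajima and Y. Wakasugi, \emph{Asymptotic expansion of solutions to the wave equation with space-dependent damping}, arXiv:2203.06360 (2022).

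\bibitem{WW} L. Weis and V. Wrobel, \emph{Asymptotic behavior of $C_0$-semigroups in Banach spaces}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3663--3671.

\end{thebibliography}

\end{document}
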